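\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\score}{\operatorname{sc}}

\title{The critical window for the collapse of random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the phase transition of random groups up to a polynomial factor in the number of relations. Take $m$ generators and $N$ random cyclically reduced relations of length $\ell$. With high probability, the group has at most two elements if $N\ge C(m)(2m-1)^{\ell/2}\ell^{-3}$, and it is infinite hyperbolic if $N=o((2m-1)^{\ell/2}\ell^{-15})$. Thus the transition takes place below density $1/2$, at a distance of exact order $(\log\ell)/\ell$.
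\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group given by finitely many relations of the same length. We say that $\Gamma$ \emph{collapses} if it has at most two elements. (Relations of even length always leave a quotient of order two.) According to a theorem of Gromov \cite{Gromov}, proved in detail by Ollivier \cite{Ollivier1}, a group with random relations is infinite hyperbolic when their density is less than $1/2$, and collapses when it is greater than $1/2$. What happens at the critical density is the first of the open problems in \cite[IV.a]{Ollivier2}. The purpose of this paper is to determine the scale on which the transition occurs.

Let $m\ge2$, $\ell\ge3$ and $N$ be natural numbers, and put $q=2m-1$. Let $S=\{s_1^{\pm1},\dots,s_m^{\pm1}\}$, and denote by $C_\ell$ the set of cyclically reduced words of length $\ell$ in $S$. We set
\[
 P(m,\ell,N)=\{P=(S,(r_1,\dots,r_N))\mid r_i\in C_\ell\},
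\]
equip this set with the uniform probability $\PP$, and write $\Gamma_P$ for the group presented by $P$. The \emph{density} is the number $d$ with $N=q^{d\ell}$. Logarithms are natural unless a base is indicated.

One might expect the collapse at $N\approx q^{\ell/2}$, where two relations begin to differ in a single letter. In fact it comes earlier. Duchin, Jankiewicz, Kilmer, Leli\`evre, Mackay and S\'anchez \cite{DJKLMS}, following an unpublished argument of Kozma for the collapse, proved that with high probability
\begin{align*}
 \Gamma_P\text{ collapses}\quad&\text{if }\ \tfrac12-d\le \frac{\log_q\ell}{4\ell}-\frac{\log_q\log_q\ell}{\ell},\\
 \Gamma_P\text{ is infinite hyperbolic}\quad&\text{if }\ \tfrac12-d\ge 10^5\Bigl(\frac{\log_q\ell}{\ell}\Bigr)^{1/3}.
\end{align*}
To our knowledge these are the best bounds so far. The corresponding values of $N$ differ by a factor larger than $\exp(\ell^{2/3})$. We improve both bounds.

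\begin{Theorem}\label{thm:collapse}
Fix $m\ge2$. If $N\ge 10^6q^3\cdot q^{\ell/2}\ell^{-3}$, then
\[
 \lim_{\ell\to\infty}\PP(\Gamma_P\text{ collapses})=1 .
\]
\end{Theorem}

\begin{Theorem}\label{thm:hyp}
There is an absolute constant $C$ such that, for all $m\ge2$, $\ell\ge3$ and $N>m$,
\[
 \PP(\Gamma_P\text{ is torsion-free and non-elementary hyperbolic})
 \ge 1-C\,\frac{N\,\ell^{15}(\log q)^6}{q^{\ell/2}} .
\]
\end{Theorem}

In terms of the density, the two theorems read as follows.

\begin{Corollary}\label{cor:window}
Fix $m\ge2$ and $\beta>0$, and let
\[
 d=\frac12-\beta\,\frac{\log_q\ell}{\ell},\qquad N=\lfloor q^{d\ell}\rfloor .
\]
With probability tending to $1$ as $\ell\to\infty$, the group $\Gamma_P$ collapses if $\beta<3$, and is infinite hyperbolic if $\beta>15$.
\end{Corollary}

This settles the order of the distance from the transition to density $1/2$. We do not determine the critical value of $\beta$. We expect it to be $3$, and in \S\ref{sec:last} we show that Theorem~\ref{thm:collapse} is optimal, up to the constant, among derivations that use each relation at most once.

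The proof of Theorem~\ref{thm:collapse} is phrased in terms of a variant of a graph of Izeki \cite{Izeki}. He cuts each relation as $vuv'^{-1}$ and regards it as an edge from $v$ to $v'$ in a random graph whose vertices are words. An edge expresses that two long words differ in the group by a short one, so that expansion of the graph bounds the long-step energy of an equivariant map by its short-step energy. This yields fixed points on $\mathrm{CAT}(0)$ spaces. We use a graph of this kind to compare the words themselves. We let the cuts vary, which gives about $\ell^3$ more choices at each step of a path, and we show that long closed paths become so numerous that two of them carry almost the same label. This is a second moment computation. It is akin to the one used by Luria and Peled \cite{LP} for random $2$-complexes.

Theorem~\ref{thm:hyp} rests on a refinement of Ollivier's count of van Kampen diagrams \cite{Ollivier1,Ollivier2}, from which we take the ordering of relations by multiplicity. That count takes a union bound over whole diagrams, and this is the source of the exponent $1/3$ above. We describe only one face for each relation, and include the cost of the description in the choice of that face. The planar separator theorem replaces the usual local-to-global principle.

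In \S\ref{sec:graph} we define the graph and state Proposition~\ref{prop:ladders} on its closed paths. In \S\ref{sec:diagrams} we give a criterion for a linear isoperimetric inequality, and state Proposition~\ref{prop:records}, which says that the criterion is usually met. The two theorems are deduced from these propositions in \S\ref{sec:proofs}. We collect some estimates on random words in \S\ref{sec:prob}, and prove the propositions in \S\ref{sec:props}. Two complements are given in \S\ref{sec:last}.

\section{A graph associated to a presentation}\label{sec:graph}

We denote the letters of $r_i$ by $r_i(0),\dots,r_i(\ell-1)$, and read the argument modulo $\ell$. A pair $(i,x)$ with $0\le x<\ell$ is called a \emph{position}. For $\rho\in\Z/\ell\Z$, the \emph{$\rho$-th shift} of $r_i$ is the word $r_i(\rho)\cdots r_i(\rho+\ell-1)$.

In this section $m$ is fixed and $\ell$ is large. Put
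\[
 k=\lceil\log\ell\rceil,\qquad \Lambda=\Z\cap[\ell/5,\ell/4].
\]
We associate an oriented graph $G_P$ to $P\in P(m,\ell,N)$. Its vertices are the empty word $\emptyset$ and the reduced words whose length is in $\Lambda$. Whenever a shift of $r_i$ is written as a concatenation
\begin{equation}\label{eq:edge}
 v\,u\,v'^{-1}w^{-1},
\end{equation}
where $v,v'$ are vertices and $|u|\in\Lambda$, we draw an edge from $v$ to $v'$, with \emph{index} $i$ and \emph{label} $(u,w)$. Note that $|w|\ge\ell/4$. In the graph of \cite{Izeki} the word $w$ is absent, and the shift and the lengths are fixed.

\begin{Definition}\label{def:ladder}
A \emph{ladder} is a path of length $k$ in $G_P$, with vertices $v_0,\dots,v_k$ and labels $(u_1,w_1),\dots,(u_k,w_k)$, such that
\begin{enumerate}
\item $v_0=v_k=\emptyset$, while $v_1,\dots,v_{k-1}$ are nonempty;
\item $|u_1|=|u_k|=\lfloor\ell/4\rfloor$;
\item the concatenations $U=u_1\cdots u_k$ and $W=w_1\cdots w_k$ are reduced words.
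\end{enumerate}
We call $v_1,\dots,v_{k-1}$ the \emph{rungs} and $(U,W)$ the \emph{label} of the ladder. Its \emph{shape} consists of the $k$ shifts and the lengths $|v_1|,\dots,|v_{k-1}|,|u_2|,\dots,|u_{k-1}|$.
\end{Definition}

There are $\ell^k(\#\Lambda)^{2k-3}$ shapes.

\begin{Lemma}\label{lem:ladder}
Let $s,t\in S$. If $G_P$ contains ladders with labels $(sZ,W)$ and $(tZ,W)$ for some words $Z,W$, then $s=t$ in $\Gamma_P$.
\end{Lemma}

\begin{proof}
By \eqref{eq:edge}, the edges of a ladder give $v_{j-1}u_j=w_jv_j$ in $\Gamma_P$. Hence $v_0U=Wv_k$, that is, $U=W$. Applying this to both ladders gives $sZ=W=tZ$.
\end{proof}

The following proposition will be proved in \S\ref{sec:proof-ladders}.

\begin{Proposition}\label{prop:ladders}
Fix $m\ge2$ and distinct letters $s,t\in S$, and let $N\ge10^6q^3\cdot q^{\ell/2}\ell^{-3}$. With probability tending to $1$ as $\ell\to\infty$, the graph $G_P$ contains ladders with labels $(sZ,W)$ and $(tZ,W)$ for some words $Z,W$.
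\end{Proposition}

\section{Diagrams and isoperimetric inequality}\label{sec:diagrams}

In this section $m\ge2$ and $\ell\ge3$ are arbitrary. By a \emph{diagram} $D$ over $P$ we mean a finite cell decomposition of the closed disc or of the $2$-sphere with the following data. Each oriented edge carries a letter of $S$, the reversed edge carrying the inverse letter. Each face has an index $i$, and its $\ell$ sides are numbered consecutively, in one of the two directions, so that they spell $r_i$. Thus every side of a face has a position $(i,x)$. An interior edge has two sides, which may belong to the same face. The diagram is \emph{reduced} if the two sides of each interior edge have different positions. We write $|D|$ for the number of faces and $|\partial D|$ for the boundary length, which is $0$ for a sphere.

Since the relations are cyclically reduced, $D$ has no vertex of degree one. Call the vertices of degree at least three \emph{branch vertices}. If there is none, declare one arbitrary vertex to be a branch vertex. The branch vertices cut the $1$-skeleton into \emph{arcs}.

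\begin{Lemma}\label{lem:arcs}
A diagram $D$ has at most $3|D|$ arcs.
\end{Lemma}

\begin{proof}
If there is no vertex of degree at least three, there is one arc. Otherwise, let $V$ and $E$ be the numbers of branch vertices and of arcs. Then $3V\le2E$ and $V-E+|D|\ge1$, so that $E\le3|D|-3$.
\end{proof}

We will use the following form of the planar separator theorem.

\begin{Proposition}[{\cite[Theorem 2]{LT}}]\label{prop:separator}
There is an absolute constant $c_0\ge1$ with the following property. For every $K\ge1$, one can remove at most $c_0A/\sqrt K$ vertices from any planar graph with $A$ vertices so that each remaining component has at most $K$ vertices.
\end{Proposition}

We fix
\begin{equation}\label{eq:KQ}
 K=\lceil(c_0\ell\log q)^2\rceil,\qquad
 Q=e^{-2}\,q^{\ell/2}\,(8\ell)^{-6}\,(2\ell K)^{-3}.
\end{equation}
Note that $K\ge2\ell$. The next definition describes how a single face is attached to its neighbours.

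\begin{Definition}
Let $1\le j\le K$. A \emph{record of level $j$} consists of a nonempty set of corners of an $\ell$-gon, which cuts its set of sides $\Z/\ell\Z$ into cyclic intervals, together with at most one \emph{instruction} for each interval. An instruction is a triple $(j',\varepsilon,\delta)$ with $1\le j'\le j$, $\varepsilon=\pm1$ and $\delta\in\Z/\ell\Z$. It is \emph{external} if $j'<j$, and \emph{internal} if $j'=j$.

Let $\omega_1,\dots,\omega_t$ be records of levels $1,\dots,t$. Distinct indices $i_1,\dots,i_t$ \emph{satisfy} this list if
\begin{equation}\label{eq:instruction}
 r_{i_j}(x)=r_{i_{j'}}(\varepsilon x+\delta)^{\varepsilon}
\end{equation}
whenever $x$ lies in an interval of $\omega_j$ with instruction $(j',\varepsilon,\delta)$.
\end{Definition}

Let $\omega$ be a record of level $j$. A side $x$ in an interval with instruction $(j',\varepsilon,\delta)$ is called \emph{determined} if $(j',\varepsilon x+\delta)$ precedes $(j,x)$ lexicographically, residues being taken in $\{0,\dots,\ell-1\}$. Let $\kappa(\omega)$ be the number of determined sides. If $\omega$ has $a$ intervals, $f$ external instructions and $g$ internal instructions, we define its \emph{weight} and its \emph{score} by
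\[
 \theta(\omega)=(8\ell)^{-a}(2\ell K)^{-f}(2\ell)^{-g},\qquad
 \score(\omega)=q^{\kappa(\omega)}\theta(\omega).
\]
We say that $P$ is \emph{sparse} if
\begin{equation}\label{eq:sparse}
 \score(\omega_1)\cdots\score(\omega_t)<Q^t
\end{equation}
for every $1\le t\le K$ and every list $\omega_1,\dots,\omega_t$ which is satisfied by some distinct indices.

\begin{Theorem}\label{thm:criterion}
If $P$ is sparse, then every reduced diagram $D$ over $P$ satisfies
\[
 |\partial D|>\frac{2}{\log q}\,|D| .
\]
In particular, there is no reduced spherical diagram over $P$.
\end{Theorem}

\begin{proof}
Put $A=|D|$. Apply Proposition~\ref{prop:separator} to the planar graph whose vertices are the faces of $D$, two faces being adjacent when they share an edge. We call each remaining component, and each removed face, a \emph{piece}. An interior edge is \emph{kept} if its two sides belong to the same piece. Each interior arc is kept or not as a whole. An interior edge which is not kept lies on a removed face, so there are at most $c_0\ell A/\sqrt K\le A/\log q$ such edges. The number $G$ of kept edges therefore satisfies
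\begin{equation}\label{eq:kept}
 G\ge\frac{\ell A-|\partial D|}{2}-\frac{A}{\log q}.
\end{equation}

Let $\Pi$ be a piece. List the indices occurring in $\Pi$ as $i_1,\dots,i_t$, in such a way that their multiplicities satisfy $n_1\ge\dots\ge n_t$. We have $t\le K$. To a face $F\in\Pi$ of index $i_j$ we attach a record $\omega_F$ of level $j$ as follows. Cut the boundary of $F$ at the branch vertices. Suppose that one of the resulting intervals runs along a kept arc whose other side has index $i_{j'}$ with $j'\le j$. Along this arc, side $x$ of $F$ is glued to side $\varepsilon x+\delta$ of the adjacent face, for some constants $\varepsilon$ and $\delta$, and \eqref{eq:instruction} holds. We give the interval the instruction $(j',\varepsilon,\delta)$. The other intervals get no instruction.

For each $j$, let $\omega_j$ be a record of largest score among the $\omega_F$ with $F\in\Pi$ of index $i_j$, and set $y_j=\log(\score(\omega_j)/Q)$. For every $j\le t$, the list $\omega_1,\dots,\omega_j$ is satisfied by $i_1,\dots,i_j$. Hence $y_1+\dots+y_j<0$ by \eqref{eq:sparse}. With $n_{t+1}=0$, we obtain
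\[
 \sum_{F\in\Pi}\log\frac{\score(\omega_F)}{Q}\le\sum_{j=1}^t n_jy_j
 =\sum_{j=1}^t(n_j-n_{j+1})(y_1+\dots+y_j)<0 .
\]
Summing over the pieces gives
\begin{equation}\label{eq:product}
 \prod_F\score(\omega_F)<Q^A .
\end{equation}

Next we bound this product from below. Since $D$ is reduced, exactly one side of each kept edge is determined. Thus $\sum_F\kappa(\omega_F)=G$. By Lemma~\ref{lem:arcs}, the records $\omega_F$ have at most $6A$ intervals in total. A kept arc gives one external instruction if its two sides have different indices, and two internal instructions otherwise. Since $(2\ell)^2\le2\ell K$, it contributes a factor of at least $(2\ell K)^{-1}$ in either case. Therefore
\[
 \prod_F\score(\omega_F)\ge q^G(8\ell)^{-6A}(2\ell K)^{-3A}.
\]
Comparing with \eqref{eq:product}, and using \eqref{eq:KQ} and \eqref{eq:kept}, we get $q^{-|\partial D|/2}e^{-A}<e^{-2A}$. This is the desired inequality.
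\end{proof}

The following proposition will be proved in \S\ref{sec:proof-records}.

\begin{Proposition}\label{prop:records}
For all $m\ge2$, $\ell\ge3$ and $N\ge1$, we have $\PP(P\text{ is not sparse})\le3N/Q$.
\end{Proposition}

\section{Proofs of Theorems \ref{thm:collapse} and \ref{thm:hyp}}\label{sec:proofs}

We first prove Theorem~\ref{thm:collapse}, assuming Proposition~\ref{prop:ladders}. There are fewer than $4m^2$ pairs of letters. Hence, by Lemma~\ref{lem:ladder}, all elements of $S$ are equal in $\Gamma_P$ with probability tending to $1$. As $S$ contains both $s_1$ and $s_1^{-1}$, the group is then generated by one element whose square is trivial. This proves Theorem~\ref{thm:collapse}.

We turn to Theorem~\ref{thm:hyp}, assuming Proposition~\ref{prop:records}. By \eqref{eq:KQ}, there is an absolute constant $C$ such that $3/Q\le Cq^{-\ell/2}\ell^{15}(\log q)^6$. So it suffices to show that $\Gamma_P$ has the stated properties when $P$ is sparse.

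By van Kampen's lemma \cite[Chapter V]{LS}, a word of length $L$ which is trivial in $\Gamma_P$ bounds a planar diagram that is a tree-like union of edges and reduced discs. The boundary lengths of these discs add up to at most $L$. By Theorem~\ref{thm:criterion}, they have at most $\frac12L\log q$ faces in total. A finitely presented group with a linear isoperimetric inequality is hyperbolic \cite[III.$\Gamma$.2]{BH}, so $\Gamma_P$ is hyperbolic.

A $2$-complex over which there is no reduced spherical diagram is aspherical \cite{Gersten}. By Theorem~\ref{thm:criterion}, the presentation complex of $P$ is thus a finite classifying space for $\Gamma_P$. Hence $\Gamma_P$ is torsion-free and has Euler characteristic $1-m+N>1$. A torsion-free elementary hyperbolic group is trivial or infinite cyclic, and has Euler characteristic $1$ or $0$. So $\Gamma_P$ is non-elementary, which proves Theorem~\ref{thm:hyp}.

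Corollary~\ref{cor:window} follows by taking $N=\lfloor q^{\ell/2}\ell^{-\beta}\rfloor$ in the two theorems.

\section{Preliminaries on probability theory}\label{sec:prob}

\subsection{Random words}

\begin{Lemma}\label{lem:words}
{\rm(1)} Let $n\ge2$. There are at least $q^{n-2}$ reduced words of length $n$ whose first and last letters each avoid a prescribed set of at most two letters.

{\rm(2)} We have $\frac89q^\ell\le\#C_\ell\le\frac43q^\ell$.
\end{Lemma}

\begin{proof}
Choose the letters from left to right. In (1), the last letter must avoid at most three of the $2m\ge4$ letters, and each middle letter has $q$ choices. In (2), the first letter has $q+1$ choices, each middle letter has $q$, and the last has $q-1$ or $q$. It remains to note that $q\ge3$.
\end{proof}

An \emph{equation} is a condition $r_i(x)=r_{i'}(x')^{\pm1}$, with a specified sign. We regard a system of equations as a graph on the set of positions. Its \emph{rank} is the number of edges in a spanning forest.

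\begin{Lemma}\label{lem:rank}
A system of equations of rank $b$ which involves $n$ of the relations holds with probability at most $(3/2)^nq^{-b}$.
\end{Lemma}

\begin{proof}
Choose the $n\ell$ letters in lexicographic order of their positions. Exactly $b$ positions are not the first in their component, and the letters there are forced. Any other letter has at most $q$ choices, or $q+1\le\frac43q$ choices if it begins a relation. So there are at most $(4/3)^nq^{n\ell-b}$ solutions. Now divide by $(\#C_\ell)^n$ and use Lemma~\ref{lem:words}(2).
\end{proof}

\subsection{The second moment}

Let $X$ be the number of events that occur in a finite family $(E_\alpha)$, and let $\mu>0$ be its mean. Let $\Delta$ be the sum of $\PP(E_\alpha\cap E_{\alpha'})$ over the ordered pairs $\alpha\ne\alpha'$ for which $E_\alpha$ and $E_{\alpha'}$ are not independent. The variance of $X$ is at most $\mu+\Delta$, so Chebyshev's inequality gives
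\begin{equation}\label{eq:cheb}
 \PP(X=0)\le\frac{\mu+\Delta}{\mu^2}.
\end{equation}

\section{Proofs of Propositions \ref{prop:ladders} and \ref{prop:records}}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:ladders}}\label{sec:proof-ladders}

Adding relations only adds edges to $G_P$. So we may assume that $N=\lceil10^6q^3\cdot q^{\ell/2}\ell^{-3}\rceil$. Throughout, $\ell$ is large. In particular $N\le q^{\ell/2}$, $\#\Lambda\ge\ell/25$ and $2k+1\le\ell$.

Choose disjoint sets of indices $B_1,\dots,B_4$, each of size $\lfloor N/4\rfloor$. A \emph{configuration} $\alpha$ consists of
\begin{itemize}
\item distinct indices $i_1,\dots,i_k,i_1',\dots,i_k'$, where $i_1\in B_1$, $i_1'\in B_3$, and $i_j\in B_2$, $i_j'\in B_4$ for $j\ge2$;
\item two shapes which have the same value of $\sum|u_j|$ and the same value of $\sum|v_j|$.
\end{itemize}
The two shapes then give the same lengths to $U$ and to $W$. Let $E_\alpha$ be the event that $r_{i_1},\dots,r_{i_k}$ form a ladder of the first shape and $r_{i_1'},\dots,r_{i_k'}$ form a ladder of the second shape, with labels $(sZ,W)$ and $(tZ,W)$ for some $Z,W$. Let $X$, $\mu$ and $\Delta$ refer to this family of events. By \eqref{eq:cheb}, it suffices to show that $\mu\to\infty$ and $\Delta\to0$.

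Each letter of a rung occurs in two consecutive relations of its ladder. Each letter of $Z$ or $W$ occurs in one relation of each ladder. Thus $E_\alpha$ implies a system of equations $\Sigma_\alpha$, which matches in pairs all the $2k\ell$ positions of these relations except the two carrying $s$ and $t$. It consists of $k\ell-1$ disjoint edges.

\medskip\noindent\emph{The mean.}
We count the tuples of relations for which $E_\alpha$ holds. Choose a reduced word $Z$ whose first letter avoids $s^{-1}$ and $t^{-1}$. Then choose a reduced word $W$ whose first letter avoids $s$ and $t$, and whose last letter differs from that of $Z$. Cut $sZ$, $tZ$ and $W$ into the words $u_j,w_j$ according to the two shapes. Finally, in each ladder, choose each rung $v_j$ to be a reduced word such that
\begin{itemize}
\item its first letter avoids the inverse of the last letter of $w_j$ and the first letter of $w_{j+1}$;
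\item its last letter avoids the last letter of $u_j$ and the inverse of the first letter of $u_{j+1}$.
\end{itemize}
These conditions make all the words $v_{j-1}u_jv_j^{-1}w_j^{-1}$ cyclically reduced. Together with the shifts, they define a tuple of relations for which $E_\alpha$ holds, and different choices give different tuples. We have chosen $2k$ words of total length $k\ell-1$. By Lemma~\ref{lem:words},
\[
 \PP(E_\alpha)\ge q^{k\ell-1-4k}\Bigl(\frac34q^{-\ell}\Bigr)^{2k}\ge q^{-k\ell-6k}.
\]

There are at least $(N/5)^{2k}$ choices of the indices. Each of the sums $\sum|u_j|$ and $\sum|v_j|$ takes at most $k\ell$ values. By the Cauchy--Schwarz inequality, the number of admissible pairs of shapes is therefore at least
\[
 \frac{\bigl(\ell^k(\ell/25)^{2k-3}\bigr)^2}{(k\ell)^2}\ge\Bigl(\frac{\ell^3}{625}\Bigr)^{2k}\frac1{k^2\ell^8}.
\]
Since $10^6/3125>e^5$ and $k\ge\log\ell$, we obtain
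\[
 \mu\ge\Bigl(\frac{N\ell^3}{3125\,q^3q^{\ell/2}}\Bigr)^{2k}\frac1{k^2\ell^8}
 \ge\frac{e^{10k}}{k^2\ell^8}\ge\frac{\ell^2}{k^2}\longrightarrow\infty .
\]

\medskip\noindent\emph{Pairs of configurations.}
If $\alpha$ and $\alpha'$ have no index in common, their events are independent. Suppose that $\alpha\ne\alpha'$ have a set $J$ of $h\ge1$ common indices. We claim that
\begin{equation}\label{eq:pair}
 \PP(E_\alpha\cap E_{\alpha'})\le(3/2)^{4k}\,q^{\,2-(4k-h)\ell/2-\ell/10}.
\end{equation}

Suppose first that $h<2k$. Then $\Sigma_{\alpha'}$ matches at least $\ell/5$ positions with index in $J$ to positions with index outside $J$. Indeed, if one ladder of $\alpha'$ has indices both in $J$ and outside $J$, these positions are provided by a rung. Otherwise $J$ is the set of indices of one ladder of $\alpha'$, and they are provided by $W$. Consequently, at most $h\ell/2-\ell/10$ edges of $\Sigma_{\alpha'}$ have both indices in $J$. Every other edge of $\Sigma_{\alpha'}$ contains a position which lies on no further edge of $\Sigma_\alpha\cup\Sigma_{\alpha'}$. The rank of this union is thus at least
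\[
 2(k\ell-1)-h\ell/2+\ell/10,
\]
and \eqref{eq:pair} follows from Lemma~\ref{lem:rank}.

Now suppose that $h=2k$. Assume first that the equations $\Sigma$ of some rung of $\alpha'$ have no edge in common with $\Sigma_\alpha$. Then $\Sigma_\alpha\cup\Sigma$ is a union of two edge-disjoint matchings. Its components are paths and cycles, and each cycle contains at least two edges of $\Sigma$. Since $\Sigma$ has at least $\ell/5$ edges, the rank is at least $k\ell-1+\ell/10$. Again \eqref{eq:pair} follows from Lemma~\ref{lem:rank}.

It remains to treat the case where $h=2k$ and every rung of $\alpha'$ shares an edge with $\Sigma_\alpha$. We show that $E_\alpha\cap E_{\alpha'}$ is then empty. Because of the sets $B_1,\dots,B_4$, the first ladders of $\alpha$ and $\alpha'$ have the same set of indices and the same initial index, and so do the second ladders. The system $\Sigma_\alpha$ joins two relations of the same ladder only if they are consecutive, and only along their rung. So indices which are consecutive in $\alpha'$ are consecutive in $\alpha$. It follows that the two configurations list their indices in the same order.

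Let $i,i'$ be consecutive indices of a ladder. Their rung is an interval of values of $x$ on which
\begin{equation}\label{eq:rung}
 r_i(x)=r_{i'}(\delta-x)^{-1}
\end{equation}
for a constant $\delta$. Since $U$ and $W$ are reduced, \eqref{eq:rung} fails at the two values of $x$ adjacent to this interval. The corresponding rungs of $\alpha$ and $\alpha'$ share an edge, so they have the same $\delta$ and their intervals meet. If both $E_\alpha$ and $E_{\alpha'}$ hold, these two maximal intervals must coincide. But the positions of the rungs determine the shape: they give the lengths $|v_j|$, the lengths $|u_j|$ for $1<j<k$, and the shifts for $j\ge2$, while the first shift is given by $|u_1|=\lfloor\ell/4\rfloor$. Hence $\alpha=\alpha'$, a contradiction. This proves \eqref{eq:pair}.

\medskip\noindent\emph{Conclusion.}
We count the pairs $(\alpha,\alpha')$ with $h$ common indices. There are at most $N^{2k}$ choices for the indices of $\alpha$, at most $(2k+1)^{2k}N^{2k-h}$ for those of $\alpha'$, and at most $\ell^{12k}$ for the four shapes. So there are at most $\ell^{14k}N^{4k-h}$ such pairs. By \eqref{eq:pair} and $N\le q^{\ell/2}$,
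\[
 \Delta\le\sum_{h=1}^{2k}\ell^{14k}(3/2)^{4k}q^{2-\ell/10}\bigl(Nq^{-\ell/2}\bigr)^{4k-h}
 \le 2k\,\ell^{14k}(3/2)^{4k}q^{2-\ell/10}.
\]
The right-hand side tends to $0$, because $k=\lceil\log\ell\rceil$. This completes the proof of Proposition~\ref{prop:ladders}.

\subsection{Proof of Proposition \ref{prop:records}}\label{sec:proof-records}

We may assume that $N\le Q$. At a given level, an interval can receive no instruction, one of at most $2\ell K$ external instructions, or one of $2\ell$ internal instructions. Summing the weights of all records of that level, we get
\begin{equation}\label{eq:kraft}
 \sum_\omega\theta(\omega)\le\sum_{a\ge1}\binom{\ell}{a}\Bigl(\frac{3}{8\ell}\Bigr)^a\le e^{3/8}-1<\frac12 .
\end{equation}

Fix a list $\omega_1,\dots,\omega_t$ and distinct indices $i_1,\dots,i_t$. Keep the equations \eqref{eq:instruction} at the determined sides only. Each of them joins a different position to an earlier one, in the lexicographic order of the pairs $(j,x)$. So they form a forest, and their rank is $\sum_j\kappa(\omega_j)$. If the list violates \eqref{eq:sparse}, then by Lemma~\ref{lem:rank} it is satisfied by $i_1,\dots,i_t$ with probability at most
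\[
 \Bigl(\frac32\Bigr)^t\prod_{j=1}^tq^{-\kappa(\omega_j)}
 \le\Bigl(\frac{3}{2Q}\Bigr)^t\prod_{j=1}^t\theta(\omega_j).
\]
We sum over the at most $N^t$ choices of indices, over the lists, and over $t$. By \eqref{eq:kraft},
\[
 \PP(P\text{ is not sparse})\le\sum_{t\ge1}\Bigl(\frac{3N}{4Q}\Bigr)^t\le\frac{3N}{Q}.
\]
This completes the proof of Proposition~\ref{prop:records}.

\section{Diagrams without repetition, and short relations}\label{sec:last}

The two ladders in the proof of Theorem~\ref{thm:collapse} use each relation at most once. With this restriction, the bound on $N$ cannot be improved by more than a constant factor.

\begin{Proposition}\label{prop:distinct}
Fix $m\ge2$, and let $N=o(q^{\ell/2}\ell^{-3})$. With probability tending to $1$ as $\ell\to\infty$, every disc diagram $D$ whose faces have distinct indices satisfies $|\partial D|>2|D|$. In particular, no such diagram has boundary length at most two.
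\end{Proposition}

\begin{proof}
Suppose that $D$ has $A$ faces and $|\partial D|\le2A$. By Lemma~\ref{lem:arcs}, its arcs form a planar map with at most $3A$ edges, which we root on the outer face. There are at most $12^E$ rooted planar maps with $E$ edges \cite{Tutte}, so we have at most $2\cdot12^{3A}$ possibilities.

Take a spanning tree of the dual graph, including the outer face. Since each inner face has perimeter $\ell$, the lengths of the $A$ arcs dual to this tree are determined by the lengths of the others. This leaves at most $\ell^{2A}$ choices of lengths. There are $(2\ell)^A$ ways to number the sides, and at most $N^A$ ways to choose the indices.

The interior edges give at least $\ell A/2-A$ disjoint equations. By Lemma~\ref{lem:rank}, the probability that some such $D$ exists is at most
\[
 \sum_{A\ge1}2\bigl(3\cdot12^3\,q\,N\ell^3q^{-\ell/2}\bigr)^A,
\]
which tends to $0$.
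\end{proof}

Thus the gap between the exponents $3$ and $15$ comes entirely from diagrams in which a relation is repeated.

Finally, the constant in Theorem~\ref{thm:hyp} does not depend on $m$, so we may fix the length and let the number of generators grow.

\begin{Theorem}
Fix $\ell\ge3$. If $N>m$ and $N=o\bigl(m^{\ell/2}(\log m)^{-6}\bigr)$, then
\[
 \lim_{m\to\infty}\PP(\Gamma_P\text{ is torsion-free and non-elementary hyperbolic})=1 .
\]
\end{Theorem}

For $\ell=3$ this is the triangular model. There, hyperbolicity was known for $N\le m^{3/2-\epsilon}$ with $\epsilon>0$ fixed \cite{Zuk}, and Antoniuk, {\L}uczak and \'Swi\k{a}tkowski \cite{ALS} showed that the group collapses once the expected number of relations exceeds a constant multiple of $m^{3/2}$. The transition in that model is therefore located up to a power of $\log m$.

\end{document}
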